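\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\renewcommand{\d}{{\rm d}}
\renewcommand{\div}{\mathrm{div}}

\begin{document}
\title[Fractional thin film equation of any order]{Fractional thin film equation of any order:\\ measure data and sharp asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
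\keywords{Fractional thin film equation, minimizing movements, measure data, self-similar solutions, entropy inequalities}

\begin{abstract}
We prove that the minimizing movement scheme for $\partial_tu=\div(u\nabla(-\Delta)^su)$ produces a weak solution from every initial probability measure, in any dimension and for any $s>0$, with the optimal smoothing exponent. All these solutions approach the explicit source-type solution for large times if and only if $s\le1$. In this range we obtain the optimal rate of convergence.
\end{abstract}
\maketitle

\section{Introduction}

We study non-negative solutions, of unit mass, of the Cauchy problem
\begin{equation}\label{equation}
\begin{cases}
\partial_t u-\div(u\nabla\LL_su)=0&\text{in }(0,+\infty)\times\R^d,\\
u(0)=u_0,
\end{cases}
\end{equation}
where $s>0$ and $\LL_s=(-\Delta)^s$ is the operator with symbol $|\xi|^{2s}$.

The existence theory began in one dimension, with \cite{BF90} for integer $s$ and \cite{IM11} for $s=1/2$. In any dimension, the case $s=1$ is treated in \cite{MMS09} and the case $s\in(0,1)$ in \cite{SV20}. Lisini \cite{L} proved existence for all $s$ and $d$, assuming that $u_0$ belongs to $\dot H^s$ and has finite second moment. Measure data were considered for $s=1$ in \cite{DG99}. For $s\in(0,1)$ and power mobilities on bounded domains, existence, entropy estimates and finite speed of propagation are studied in \cite{DNLST,ST26}.

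For $s=1$, solutions converge to an explicit self-similar solution at a known optimal rate \cite{CT02,MMS09}. Segatti and V\'azquez \cite{SV20} found the corresponding explicit solution for $s\in(0,1)$ and $s\in(1,2)$. For $s\in(0,1)$ they proved convergence to it, without a rate, under an additional integrability assumption on the solution and a connectedness assumption on its cluster points. Delgadino and Vaughan \cite{DV} proved uniqueness of compactly supported Lipschitz profiles for $s<1/2$. We know of no unconditional convergence result for $s\ne1$.

The aim of this paper is to remove both assumptions on $u_0$ from the theorem of \cite{L}, and to determine exactly the orders for which the explicit solution describes the long time behavior.

\subsection*{The setting and the main results}

Let $\PP$ be the set of Borel probability measures on $\R^d$. We write $M(u):=\int|x|^2\,\d u$ and $\PP_2:=\{u\in\PP:M(u)<+\infty\}$. We use the quadratic Wasserstein distance $W$ on all of $\PP$, allowing the value $+\infty$. Let $\langle\cdot,\cdot\rangle_r$ be the scalar product of $\dot H^r(\R^d)$, and let $\FF_s(u):=\frac12\langle u,u\rangle_s$. Given $\tau>0$, the scheme of \cite{JKO,L} is
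\begin{equation}\label{scheme}
u^0_\tau:=u_0,\qquad u^k_\tau\in\mathop{\rm Argmin}_{u\in\PP}\Big\{\FF_s(u)+\frac1{2\tau}W^2(u,u_\tau^{k-1})\Big\}.
\end{equation}
The discrete solution is $u_\tau(t):=u^k_\tau$ for $t\in((k-1)\tau,k\tau]$. We fix the exponents
\[
\sigma:=1+s,\qquad b:=d+2+2s,\qquad\theta:=\frac{d+2s}{b}=1-\frac2b,\qquad m:=1+\frac1\sigma .
\]
The image of $u$ under $x\mapsto\ell x$ is denoted by $D_\ell u$. The explicit solution with datum $\delta_0$ is
\begin{equation}\label{Bar}
\BB(t):=D_{\ell_*(t)}B,\qquad B(x):=(R^2-|x|^2)_+^{\sigma},\qquad\ell_*(t):=(\lambda bt)^{1/b},
\end{equation}
where $R$ is such that $B\in\PP$, and $\lambda=\lambda(d,s)>0$ is given in Subsection \ref{sub:profile}.

\begin{theorem}\label{th:main}
Let $d\ge1$, $s>0$ and $u_0\in\PP$. The following statements hold, with $C$ depending only on $d$ and $s$.
\begin{itemize}
\item[i)] {\bf Discrete solutions.} For every $\tau>0$ the scheme \eqref{scheme} defines a unique sequence.
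\item[ii)] {\bf Convergence and smoothing.} Every sequence $\tau_n\to0$ has a subsequence along which $u_{\tau_n}(t)$ converges, for all $t>0$, to some $u(t)\in\PP$. The convergence is weak in $H^s$, and strong in $L^1$ and in $H^r$ for $r<s$. With $u(0):=u_0$, we have
\begin{equation}\label{smoothing}
\|u(t)\|^2_{\dot H^s}\le Ct^{-\theta},\qquad W(u(t),u(t'))\le C(t-t')^{1/b}\qquad(0\le t'<t).
\end{equation}
Moreover $u\in L^2_{loc}((0,+\infty);H^{1+s}_{loc})$, and $u\in L^2_{loc}((0,+\infty);H^{1+s})$ if $u_0\in\PP_2$.
\item[iii)] {\bf Solution of the equation.} Let $N(v,\eta):=\langle v,\div(\eta v)\rangle_s$. Then
\begin{equation}\label{weak}
\int_0^{+\infty}\!\!\int_{\R^d}u\,\partial_t\varphi\,\d x\,\d t+\int_0^{+\infty}N(u,\nabla\varphi)\,\d t=0\qquad\forall\,\varphi\in C_c^\infty((0,+\infty)\times\R^d).
\end{equation}
\item[iv)] {\bf Asymptotic behavior.} Let $s\le1$. Then $\|u(t)\|_{L^m}\le\|\BB(t)\|_{L^m}$ for all $t>0$, and $\|u(t)-\BB(t)\|_{L^1}\to0$ as $t\to+\infty$. If $u_0\in\PP_2$, then for all $t>0$
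\begin{equation}\label{rate}
W(u(t),\BB(t))\le W(u_0,\delta_0),\qquad\|u(t)-\BB(t)\|_{L^1}\le C\,W(u_0,\delta_0)\,t^{-1/b}.
\end{equation}
\end{itemize}
\end{theorem}

We call the limit curves in ii) \emph{gradient flow solutions}. By Plancherel's formula, \eqref{weak} is the weak formulation of \cite{L}, and for $u_0\in\dot H^s\cap\PP_2$ the curves are those constructed there.

For $s\le1$, \eqref{rate} shows that $\BB$ is the only gradient flow solution with datum $\delta_0$. Its translates give equality in the first estimate of \eqref{rate} and attain the rate in the second. The next theorem shows that the exponents in \eqref{smoothing} and the range $s\le1$ are also optimal.

\begin{theorem}\label{th:opt}
Let $d\ge1$.
\begin{itemize}
\item[i)] {\bf Optimality of the smoothing.} For every $s>0$ the gradient flow solution with datum $\delta_0$ is unique, and it has the form $D_{\ell_*(t)}U_*$ with $U_*\in\PP_2\cap H^{1+s}$.
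\item[ii)] {\bf Optimality of the range.} For every $s>1$ there exist $\lambda'>0$ and a radial $U\in\PP_2\cap H^{1+s}$, which is not a dilation of $B$, such that the only gradient flow solution with datum $U$ is $u(t)=D_{(1+\lambda'bt)^{1/b}}U$. In particular $\lim_{t\to+\infty}\|u(t)-\BB(t)\|_{L^1}>0$, and $D_{(\lambda'bt)^{1/b}}U$ is a weak solution with datum $\delta_0$ different from $\BB$.
\end{itemize}
\end{theorem}

Let us comment on the proofs. As in \cite{L}, regularity comes from the flow interchange technique of \cite{MMS09}. For general data the entropy may be infinite at all times. We therefore apply the heat flow only to a part of the mass, selected by a weight adapted to the solution.

Point iv) follows the entropy method of \cite{CT02,MMS09}. For $s=1$ that method rests on integrations by parts that are not available for $\LL_s$. We replace them with a pointwise inequality, obtained by comparing $u^{1/\sigma}$ with a tangent paraboloid. This is in the spirit of \cite{CC03}, but it concerns operators of order between $2$ and $4$. We combine it with a sharp fractional Gagliardo--Nirenberg inequality, which we deduce from a convexity property discovered in \cite{DYY,DV}.

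We do not prove uniqueness for general data, and we do not claim iv) for weak solutions that are not limits of the scheme.

\section{Notation and preliminary results}

We write $G_t$ for the heat kernel and $K(x):=e^{-\sqrt{1+|x|^2}}$. The notation $f\simeq g$ means that $f/g$ lies between two positive constants.

\subsection{Wasserstein distance and auxiliary flows}

The extended distance $W$ is narrowly lower semicontinuous on $\PP\times\PP$. A set at bounded distance from a tight set is tight. Adding an independent Gaussian variable to a coupling gives
\begin{equation}\label{gauss}
W^2(G_t*u,v)\le W^2(u,v)+2d\,t.
\end{equation}

Let $\HH(u):=\int u\log u$ and $\EE(u):=\int u^m$. The functionals $\VV=\HH$ and $\VV=\sigma\EE+\eps\HH$, $\eps>0$, generate continuous contraction semigroups $S_t$ on $(\PP_2,W)$. These solve $\partial_tv=\Delta v$ and $\partial_tv=\Delta(v^m+\eps v)$ respectively, and
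\begin{equation}\label{EVI}
\limsup_{t\downarrow0}\frac{W^2(S_tu,v)-W^2(u,v)}{2t}\le\VV(v)-\VV(u)\qquad\forall\,u,v\in\PP_2\cap L^2;
\end{equation}
see \cite[Section 11.2]{AGS}. For $\VV=\HH$, by homogeneity, \eqref{EVI} holds for any two such measures with the same finite mass.

We use three results of \cite[Lemma 4.7, Corollary 4.5, Proposition 4.8]{L}. If $X_t$ is the flow of $\eta\in C_c^\infty(\R^d;\R^d)$ and $v\in\PP_2\cap H^\sigma$, then
\begin{equation}\label{L1}
\tfrac{\d}{\d t}\FF_s((X_t)_\#v)_{|t=0}=-N(v,\eta).
\end{equation}
If $u_0\in\PP_2\cap H^s$, $\varphi\in C_c^\infty(\R^d)$ and $k\ge1$, then
\begin{gather}
\int_0^T\|u_\tau\|^2_{\dot H^\sigma}\,\d t\le\HH(u_0)+C\big(1+(T+\tau)\FF_s(u_0)+M(u_0)\big),\label{L2}\\
\Big|\int\varphi\,(u^k_\tau-u^{k-1}_\tau)-\tau N(u^k_\tau,\nabla\varphi)\Big|\le\tfrac12\|D^2\varphi\|_\infty W^2(u^k_\tau,u_\tau^{k-1}).\label{L3}
\end{gather}

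\subsection{Fractional Sobolev spaces}\label{sub:sob}

For $u\in\PP$ we have $|\hat u|\le1$, hence $\|u\|_{H^s}^2\le C(1+\FF_s(u))$. If $u_n\to u$ narrowly in $\PP$ and $u_n$ is bounded in $\dot H^r$, $r>0$, then $u_n\to u$ weakly in $H^r$ and strongly in $H^{r'}$ for $r'<r$ \cite[Corollary 2.2]{L}. By Scheff\'e's lemma the convergence also holds in $L^1$. If $f\in L^1$ vanishes near $x$, then
\begin{equation}\label{kernel}
\LL_sf(x)=k_s\int\frac{f(y)}{|x-y|^{d+2s}}\,\d y,
\end{equation}
where $k_s<0$ for $0<s<1$, $k_s>0$ for $1<s<2$, and $k_s=0$ for integer $s$.

\begin{lemma}
Let $0\ne\zeta\in C_c^\infty$ and $\zeta_z:=\zeta(\cdot-z)$. Let $\chi$ be smooth and bounded with all its derivatives. Then
\begin{gather}
\|f\|^2_{H^s}\le C\|f\|_{H^\sigma}^{2\theta}\|f\|_{L^1}^{2(1-\theta)},\qquad\int\|\zeta_zf\|^2_{H^r}\,\d z\simeq\|f\|^2_{H^r},\label{nash}\\
\|\chi f\|^2_{H^\sigma}\le\langle f,\chi^2f\rangle_\sigma+C_\chi\|f\|^2_{H^s}\qquad(f\in H^\sigma),\label{garding}
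\end{gather}
where $C_\chi$ depends only on $d$, $s$ and bounds on finitely many derivatives of $\chi$.
\end{lemma}

\begin{proof}
Put $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$. Splitting the frequencies at $\langle\xi\rangle=\rho$ gives $\|f\|^2_{H^s}\le C\rho^{d+2s}\|f\|_{L^1}^2+\rho^{-2}\|f\|^2_{H^\sigma}$, and we optimize in $\rho>0$. The integral in \eqref{nash} equals $c\iint\langle\xi\rangle^{2r}|\hat\zeta(\xi-\xi')|^2|\hat f(\xi')|^2$, so the equivalence follows from Peetre's inequality.

Let $P:=(1-\Delta)^\sigma$. The symbol of $P-\LL_\sigma$ is $O(\langle\xi\rangle^{2s})$, and
\[
(Pf,\chi^2f)-\|\chi f\|^2_{H^\sigma}=\tfrac12([[P,\chi],\chi]f,f).
\]
The double commutator is a pseudodifferential operator of order $2s$, so it maps $H^s$ to $H^{-s}$ with the required bound \cite[Chapter II]{T81}.
\end{proof}

\begin{lemma}\label{lem:moment}
Let $u:[0,+\infty)\to\PP_2$ be $W$-continuous, with $\FF_s(u)\in L^1_{loc}([0,+\infty))$ and $u\in L^2_{loc}((0,+\infty);H^\sigma_{loc})$. If \eqref{weak} holds, then
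\[
M(u(t))=M(u(0))+2(d+2s)\int_0^t\FF_s(u(t'))\,\d t'.
\]
\end{lemma}

\begin{proof}
For $v\in C_c^\infty$, symmetrization in Fourier variables gives
\[
N(v,\eta)=\frac i{2(2\pi)^{2d}}\iint\big(|\xi|^{2s}\xi-|\xi'|^{2s}\xi'\big)\cdot\hat\eta(\xi-\xi')\,\hat v(\xi')\overline{\hat v(\xi)}\,\d\xi\,\d\xi'.
\]
The bracket is bounded by $C|\xi-\xi'|\langle\xi-\xi'\rangle^s\langle\xi\rangle^s\langle\xi'\rangle^s$. Hence $N(\cdot,\eta)$ extends to a quadratic form on $H^s$ of norm at most $C\int|\xi|\langle\xi\rangle^s|\hat\eta|$.

Let $\varphi\in C_c^\infty$ equal $|x|^2$ near $0$, and let $\varphi_\rho:=\rho^2\varphi(\cdot/\rho)$, $\rho\ge1$. The forms $N(\cdot,\nabla\varphi_\rho)$ are uniformly bounded. For $v\in C_c^\infty$ and large $\rho$,
\[
N(v,\nabla\varphi_\rho)=2\langle v,\div(xv)\rangle_s=2(d+2s)\FF_s(v).
\]
By density $N(v,\nabla\varphi_\rho)\to2(d+2s)\FF_s(v)$ for all $v\in H^s$. We test \eqref{weak} with $\varphi_\rho$ and use dominated convergence.
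\end{proof}

\subsection{The explicit profile}\label{sub:profile}

Let $\Lambda_r:=4^r\Gamma(1+r)\Gamma(d/2+r)/\Gamma(d/2)$. For $r>0$ and $|x|<\rho$ we have $\LL_r(\rho^2-|x|^2)^r_+=\Lambda_r$ and
\begin{equation}\label{dyda}
\LL_r(\rho^2-|x|^2)_+^{r+1}=(r+1)\Lambda_r\Big(\rho^2-\big(1+\tfrac{2r}d\big)|x|^2\Big).
\end{equation}
These formulas are due to Dyda \cite{D12} for $r<1$. They are elementary for $r=1$, and they pass from $r$ to $r+1$ because $\LL_{r+1}=-\Delta\LL_r=-\LL_r\Delta$.

We set $\lambda:=\Lambda_\sigma/d$. Then \eqref{dyda} with $r=s$ reads
\[
\LL_sB+V_0=0\ \text{ in }\{|x|<R\},\qquad V_0:=\tfrac\lambda2|x|^2-c_0,\qquad c_0:=\sigma\Lambda_sR^2<\tfrac\lambda2R^2.
\]
Functions in $H^s$ supported in $\{|x|\le R\}$ are limits of test functions in the open ball. Since $B\in H^\sigma$, it follows that $N(B,\eta)=\lambda\int B\,x\cdot\eta$. Thus $\BB$ satisfies \eqref{weak}. Taking $\eta=x$ on the ball, and integrating $x\cdot\nabla B^m$ by parts, we find
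\begin{equation}\label{values}
(d+2s)\FF_s(B)=\lambda M(B),\qquad d\,\EE(B)=2(\sigma+1)M(B).
\end{equation}

The link between $B$ and an obstacle problem was found in \cite{SV20}. We need the following form of it.

\begin{lemma}\label{lem:q}
Let $0<s<2$. Then $q:=\LL_sB+V_0$ is a non-negative locally integrable function. For every $0\le v\in H^s\cap L^1$ with $M(v)<+\infty$,
\begin{equation}\label{obstacle}
\FF_s(v)+\int V_0v\ge\FF_s(B)+\int V_0B+\FF_s(v-B)+\int qv.
\end{equation}
If $1<s<2$, then $q$ is continuous and positive on $\{|x|>R\}$, and $q\to+\infty$ as $|x|\downarrow R$.
\end{lemma}

\begin{proof}
If $s<1$, then $\LL_sB$ is continuous because $B\in C^{1,s}$. By \eqref{kernel}, $q$ is radially increasing for $|x|>R$, so $q\ge0$. If $s=1$, then $q=V_0\un_{\{|x|>R\}}\ge0$.

If $1<s<2$, the second differences of $\Delta B$ with step $h$ are $O(|h|^s)$ in $L^1$. Since $s>2(s-1)$, we get $\LL_sB=-\LL_{s-1}\Delta B\in L^1$. By \eqref{kernel}, $\LL_sB$ is positive outside the ball, and at least $c(|x|-R)^{1-s}$ near it.

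In all cases $\LL_sB$ is bounded below. Mollifying $v$ and using Fatou's lemma, we get $\langle B,v\rangle_s\ge\int v\LL_sB$. Together with $\langle B,B\rangle_s=-\int V_0B$ this gives \eqref{obstacle}.
\end{proof}

\section{Estimates on discrete solutions and existence}

\subsection{Minimizing movements starting from a measure}

\begin{proposition}\label{prop:step}
For $\mu\in\PP$ and $\tau>0$, the functional $\FF_s+W^2(\cdot,\mu)/2\tau$ has a unique minimizer $J_\tau\mu$ in $\PP$, and
\begin{equation}\label{step}
\FF_s(J_\tau\mu)\le C\tau^{-\theta},\qquad W(J_\tau\mu,\mu)\le C\tau^{1/b},\qquad\|J_\tau\mu\|^2_{\dot H^\sigma}\le d/\tau.
\end{equation}
If $\mu_n\to\mu$ in total variation, then $J_\tau\mu_n\to J_\tau\mu$ in $L^1\cap H^s$ and weakly in $H^\sigma$.
\end{proposition}

\begin{proof}
The competitor $G_t*\mu$ with $t=\tau^{2/b}$ shows that the infimum is at most $C\tau^{-\theta}$. Tightness, lower semicontinuity and strict convexity give a unique minimizer $u$, which satisfies the first two bounds. By \eqref{gauss}, $\FF_s(u)-\FF_s(G_t*u)\le d\,t/\tau$. Dividing by $t$ and applying Fatou's lemma in Fourier variables, we obtain the third bound.

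Let $\int\gamma_y\otimes\delta_y\,\d\mu(y)$ be an optimal plan between $u$ and $\mu$, and put
\[
v_n:=\int\gamma_y\,\d(\mu_n\wedge\mu)(y)+(\mu_n-\mu)_+.
\]
Then $W(v_n,\mu_n)\le W(u,\mu)$ and $v_n\to u$ in total variation. In particular $G_t*v_n\to G_t*u$ in $H^s$. We use $G_t*v_n$ as a competitor for $\mu_n$, and let $n\to\infty$ and then $t\downarrow0$. This shows that every narrow limit point of the tight sequence $J_\tau\mu_n$ is a minimizer for $\mu$. The third bound in \eqref{step} improves the convergence as stated.
\end{proof}

From now on we write $u^k:=u_\tau^k$, $F_k:=\FF_s(u^k)$ and $W_k:=W(u^k,u^{k-1})$. Minimality gives
\begin{equation}\label{basic}
W_k^2\le2\tau(F_{k-1}-F_k),\qquad\sum_{k=j+1}^nW_k\le\big(2(n-j)\tau F_j\big)^{1/2}.
\end{equation}
The scheme is scale invariant: $D_\ell J_\tau=J_{\ell^b\tau}D_\ell$. Since $\PP_2$ is dense in $\PP$ for the total variation, Proposition \ref{prop:step} will let us extend discrete estimates from $\PP_2$ to $\PP$.

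\subsection{Local dissipation along the heat flow}

\begin{lemma}\label{lem:local}
Let $u_0\in\PP_2$, $1\le j<n$ and $(n-j)\tau\le T$. Let $0\le\chi\le1$ be smooth with bounded derivatives, and let $Z:=\max_{j\le k\le n}\int\chi^2(u^k)^\theta$. Then
\[
\tau\sum_{k=j+1}^n\|\chi u^k\|^2_{H^\sigma}\le C_\chi(1+T)(1+F_j+Z),
\]
where $C_\chi$ has the same dependence as in \eqref{garding}.
\end{lemma}

\begin{proof}
Fix $j<k\le n$ and put $u:=u^k$, $v:=u^{k-1}$, $\phi:=\chi^2$. Let $\gamma$ be an optimal plan between $u$ and $v$, and let $v'\le v$ be the second marginal of $\phi(x)\gamma$. The plan $\phi(x)\gamma$ is optimal between $\phi u$ and $v'$. Hence the competitor $u_t:=(1-\phi)u+G_t*(\phi u)$ satisfies
\[
W^2(u_t,v)-W^2(u,v)\le W^2(G_t*(\phi u),v')-W^2(\phi u,v').
\]
Since $u\in H^\sigma$, we also have $\FF_s(u_t)=\FF_s(u)-t\langle u,\phi u\rangle_\sigma+o(t)$. Minimality and \eqref{EVI} yield
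\begin{equation}\label{loc1}
\tau\langle u,\phi u\rangle_\sigma\le\HH(v')-\HH(\phi u).
\end{equation}

The ratio $v'(y)/v(y)$ is the conditional mean of $\phi(x)$ given $y$. By Jensen's inequality,
\[
\HH(v')-\HH(\phi v)\le\int\Big[(\phi\log\phi)(x)-(\phi\log\phi)(y)+(\phi(x)-\phi(y))\log v(y)\Big]\d\gamma.
\]
The functions $\phi$ and $\phi\log\phi$ are Lipschitz, and $\phi(y)-\phi(x)\le2\chi(y)|\chi(y)-\chi(x)|$. So the integrand is at most
\[
C_\chi|x-y|\big(1+\log_+v(y)+\chi(y)\log_-v(y)\big).
\]
We use $v\log_+^2v\le Cv^2$, $v\log_-^2v\le Cv^\theta$ and the Cauchy--Schwarz inequality. Then \eqref{loc1} becomes
\[
\tau\langle u^k,\phi u^k\rangle_\sigma\le\HH(\phi u^{k-1})-\HH(\phi u^k)+C_\chi W_k(1+F_j+Z)^{1/2}.
\]
Similarly $|\HH(\phi u^k)|\le C(1+F_j+Z)$ for $j\le k\le n$. We sum over $k$ and conclude by \eqref{basic} and \eqref{garding}.
\end{proof}

\subsection{The smoothing estimate}

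\begin{proposition}\label{prop:smooth}
There is $C=C(d,s)$ such that, for all $u_0\in\PP$ and $0\le j<n$,
\[
F_n\le C(n\tau)^{-\theta},\qquad W(u^n,u^j)\le C((n-j)\tau)^{1/b}.
\]
\end{proposition}

\begin{proof}
We may assume $u_0\in\PP_2$. We claim that the scale invariant quantities $g_n:=(n\tau)^\theta F_n$ satisfy
\begin{equation}\label{iter}
g_{2n}\le C(1+g_n)^\theta.
\end{equation}
To prove it we rescale so that $n\tau=1$, and we define
\[
\omega:=\max_{n\le k\le2n}K*u^k\le1,\qquad\chi:=\|K\|_{L^1}^{-1}\,K*\omega^{(1-\theta)/2}.
\]
We have $\omega(z')\le e^{|z-z'|}\omega(z)$ and $|\partial^\beta K|\le C_\beta K$. Therefore $\chi^2\simeq\omega^{1-\theta}$ and $|\partial^\beta\chi|\le C_\beta\chi$, with constants independent of the solution. Since $\|K*(u^k-u^{k-1})\|_{L^1}\le\|\nabla K\|_{L^1}W_k$, \eqref{basic} gives $\int\omega\le C(1+F_n^{1/2})$. By H\"older's inequality,
\[
\int\chi^2(u^k)^\theta\le C\Big(\int\omega\Big)^{1-\theta}\le C(1+F_n).
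\]
Thus Lemma \ref{lem:local} yields
\begin{equation}\label{sm1}
\frac1n\sum_{k=n+1}^{2n}\|\chi u^k\|^2_{H^\sigma}\le C(1+F_n).
\end{equation}

Let $u=u^k$ with $n\le k\le2n$. The properties of $\chi$ imply
\[
\|\zeta_zu\|^2_{H^\sigma}\le C\omega(z)^{\theta-1}\|\zeta_z\chi u\|_{H^\sigma}^2,\qquad\|\zeta_zu\|_{L^1}^2\le C\omega(z)\,K*u(z).
\]
By the first inequality in \eqref{nash} and $\omega\le1$,
\[
\|\zeta_zu\|^2_{H^s}\le C\|\zeta_z\chi u\|_{H^\sigma}^{2\theta}\,(K*u(z))^{1-\theta}.
\]
We integrate in $z$ and use H\"older's inequality and the equivalence in \eqref{nash}. This gives $F_{2n}\le F_k\le C\|\chi u^k\|^{2\theta}_{H^\sigma}$. With \eqref{sm1}, this proves \eqref{iter}.

Since $g_1\le C$ by \eqref{step} and $\theta<1$, the sequence $g_{2^i}$ is bounded by a constant $C(d,s)$. The first estimate follows because $F_k$ is non-increasing. For $j<n\le2j$, the second follows from \eqref{basic} and $(1-\theta)/2=1/b$. A dyadic sum and \eqref{step} then give $W(u^n,u_0)\le C(n\tau)^{1/b}$, which settles the case $n>2j$.
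\end{proof}

\subsection{Convergence and weak solution}

We allow the initial data to vary, since this will be useful in Section \ref{sec:asym}.

\begin{theorem}\label{th:conv}
Let $\tau_n\to0$, let $u_{0,n}\to u_0$ narrowly in $\PP$, and let $u_n$ be the discrete solution with step $\tau_n$ and datum $u_{0,n}$. Then a subsequence converges, in the sense of Theorem \ref{th:main} ii), to a curve $u\in L^2_{loc}((0,+\infty);H^\sigma_{loc})$ satisfying \eqref{smoothing} and \eqref{weak}.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:smooth}, $W(u_n(t),u_n(t'))\le C(|t-t'|+\tau_n)^{1/b}$ and $\FF_s(u_n(t))\le Ct^{-\theta}$. In particular $\{u_n(t)\}_n$ is tight. A diagonal argument gives narrow convergence for all $t$. The stronger convergences follow from Subsection \ref{sub:sob}, and \eqref{smoothing} follows by lower semicontinuity.

For $\chi\in C_c^\infty$ the quantity $Z$ of Lemma \ref{lem:local} is bounded in terms of the support of $\chi$, and the estimate extends to data in $\PP$ by Proposition \ref{prop:step}. Hence, for $0<t_0<T$ and large $n$, $\chi u_n$ is bounded in $L^2(t_0,T;H^\sigma)$. It converges to $\chi u$ weakly in this space and, by interpolation, strongly in $L^2(t_0,T;H^s)$.

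By \eqref{L3}, \eqref{basic} and Proposition \ref{prop:step}, for any datum in $\PP$ and $k\ge2$,
\[
\Big|\int\varphi\,(u^k-u^{k-1})-\tau N(u^k,\nabla\varphi)\Big|\le\tau\|D^2\varphi\|_\infty(F_{k-1}-F_k).
\]
For $\varphi$ supported in $(t_0,T)\times\R^d$, summation by parts shows that $u_n$ satisfies \eqref{weak} up to an error $O(\tau_n)$.

It remains to pass to the limit in $N$. Take $\chi=1$ near the spatial support of $\varphi$, and write
\[
N(u_n,\nabla\varphi)=\langle\chi u_n,\div(u_n\nabla\varphi)\rangle_s+\langle(1-\chi)u_n,\div(u_n\nabla\varphi)\rangle_s.
\]
The time integral of the first term converges, by weak-strong convergence in $L^2(t_0,T;H^s)$. That of the second converges by \eqref{kernel} and the $L^1$ convergence of $u_n(t)$.
\end{proof}

\section{Sharp inequalities and asymptotic behavior}\label{sec:asym}

Throughout this section $0<s\le1$.

\subsection{A sharp Gagliardo--Nirenberg inequality}

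For $a>0$ let $e_a$ be the uniform probability density on the centered ball of volume $1/a$. The next lemma is a form of the convexity property of \cite{DYY}, which was applied to the $\dot H^s$ seminorm in \cite{DV}. We give a short proof.

\begin{lemma}\label{lem:conc}
The function $\Theta(a_1,a_2,a_3):=(e_{a_1}*e_{a_2}*e_{a_3})(0)$ is concave on $(0,+\infty)^3$.
\end{lemma}

\begin{proof}
Let $r_i$ and $v_i=1/a_i$ be the radii and the volumes of the three balls. Write $\Theta=a_1a_2a_3\,g(v_1,v_2,v_3)$. Then $\partial_1g$ is the volume of the intersection of two balls with radii $r_2,r_3$ and centers at distance $r_1$. Hence $\Theta\in C^{1,1}_{loc}$.

Suppose that $r_1,r_2,r_3$ are the sides of a triangle of area $A>0$. The derivative of that volume in $r_1$ is minus the $(d-1)$-dimensional measure of the common disc, which has radius $2A/r_1$. It follows that
\[
-a_i^2\,\partial_{ii}\Theta=-a_1a_2a_3\,v_i^2\,\partial_{ii}g=\kappa r_i^2,\qquad\kappa:=c_d\,a_1a_2a_3A^{d-1}>0.
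\]
For almost every other triple the same formula holds with $\kappa=0$.

Since $\Theta$ is $1$-homogeneous, the symmetric matrix $(-a_ia_j\partial_{ij}\Theta)$ has zero row sums. A $3\times3$ matrix of this kind is determined by its diagonal. So it is either zero or $\kappa$ times the Gram matrix of the oriented sides of the triangle. In both cases it is positive semidefinite.
\end{proof}

\begin{proposition}\label{prop:GN}
For every $u\in\PP\cap H^s$,
\[
\FF_s(u)\ge\FF_s(B)\big(\EE(u)/\EE(B)\big)^{\sigma(d+2s)/d}.
\]
\end{proposition}

\begin{proof}
Let $Q_r(u):=\int u^2-\int u\,G_r*u$. Then $\FF_s=c\int_0^\infty Q_r\,r^{-1-s}\d r$ for $s<1$, and $\FF_1=\lim_{r\downarrow0}Q_r/2r$. By the Riesz rearrangement inequality and scaling, we may assume that $u$ is radially non-increasing and $\EE(u)=\EE(B)$. We have to show that $\FF_s(u)\ge\FF_s(B)$.

Following \cite{DYY}, define $h_u$ on $(0,1)$ by $\int\min\{u,h_u(\rho)\}=\rho$. Its derivative $\alpha_u=|\{u>h_u\}|^{-1}$ is non-decreasing, and the layer cake formula gives
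\[
u=\int_0^1e_{\alpha_u(\rho)}\,\d\rho,\qquad\EE(u)=m\int_0^1h_u^{m-1}\,\d\rho.
\]
Let $\alpha_t:=(1-t)\alpha_B+t\alpha_u$ and $u_t:=\int_0^1e_{\alpha_t(\rho)}\d\rho$. The function $\int u_t^2=\iint\alpha_t(\min\{\rho,\rho'\})\,\d\rho\,\d\rho'$ is affine in $t$. The function $\int u_t\,G_r*u_t$ is concave in $t$, by Lemma \ref{lem:conc} and the same decomposition of $G_r$. Hence $t\mapsto\FF_s(u_t)$ is convex.

By \eqref{obstacle}, $B$ minimizes $\FF_s+\frac\lambda2M$ on $\PP_2$. Moreover $M(u_t)=c\int_0^1\alpha_t^{-2/d}$. Monotone convergence gives
\[
\FF_s(u)-\FF_s(B)\ge\lim_{t\downarrow0}\frac\lambda2\,\frac{M(B)-M(u_t)}t=c\int_0^1\alpha_B^{-1-2/d}(\alpha_u-\alpha_B)\,\d\rho,
\]
where $c$ denotes various positive constants. From $\alpha_B^{-1}=c(R^2-h_B^{m-1})^{d/2}$ we find $\alpha_B^{-1-2/d}(\rho)=c\int_\rho^1h_B^{m-2}$. By Tonelli's theorem and the concavity of $h\mapsto h^{m-1}$, the last integral therefore equals
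\[
c\int_0^1h_B^{m-2}(h_u-h_B)\,\d\rho\ge\frac c{m-1}\int_0^1(h_u^{m-1}-h_B^{m-1})\,\d\rho=0.\qedhere
\]
\end{proof}

We also need the classical inequalities for the porous medium entropy
\[
\RR(u):=\tfrac1m\EE(u)+M(u)-\tfrac1m\EE(B)-M(B).
\]
For $u\in\PP_2$, see \cite{CT00,O01,DD02},
\begin{equation}\label{PME}
W^2(u,B)\le\RR(u),\qquad\|u-B\|^2_{L^1}\le C\RR(u),\qquad\RR(u)\le\frac14\int u\,|\nabla u^{1/\sigma}+2x|^2.
\end{equation}
We use the last one only for smooth, rapidly decaying $u^{1/\sigma}$. Expanding the square when $\EE(u)=\EE(B)$, and using \eqref{values} and scaling, we obtain
\begin{equation}\label{DD}
\II(u):=\int u\,|\nabla u^{1/\sigma}|^2\ge4M(B)\big(\EE(u)/\EE(B)\big)^{2+2\sigma/d}.
\end{equation}

\subsection{Dissipation along the porous medium flow}

Let $\GG$ be the set of functions $K(\cdot/\eps)*f$ with $\eps>0$ and $0\le f\in C_c$, $f\not\equiv0$. Every $u\in\GG$ is positive, decays exponentially and satisfies $|\partial^\beta u|\le C_\beta u$. Thus all its positive powers are Schwartz functions. The next lemma is the main step.

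\begin{lemma}\label{lem:key}
Let $u\in\GG$ and $w:=u^{1/\sigma}$. At every point of $\R^d$,
\begin{equation}\label{pointwise}
\tfrac1m\LL_\sigma u^m-w\LL_\sigma u+2\sigma\nabla w\cdot\nabla\LL_su-2\sigma(d+2s)\LL_su+\lambda\big(d\,w-\tfrac\sigma2|\nabla w|^2\big)\ge0.
\end{equation}
Consequently
\begin{equation}\label{young}
\frac{1+2s}{\sigma+1}\langle u^m,u\rangle_\sigma\ge4\sigma(d+2s)\FF_s(u)+\frac{\lambda\sigma}2\II(u)-\lambda d\,\EE(u).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and define
\[
p(y):=w(x)+\nabla w(x)\cdot(y-x)-|y-x|^2,\qquad Y:=\frac{u^m}m+\frac{p_+^{\sigma+1}}{\sigma+1}-pu.
\]
The exponents $m$ and $\sigma+1$ are conjugate, so $Y\ge0$ by Young's inequality. Near $x$ the function $Y$ is smooth, and $Y=O((w-p)^2)=O(|y-x|^4)$.

This implies $\LL_\sigma Y(x)\ge0$. For $\sigma=2$, $\Delta^2Y(x)$ is a positive multiple of the limit, as $r\downarrow0$, of $r^{-4}$ times the mean of $Y$ on $\{|y-x|=r\}$. For $1<\sigma<2$ we use $|\xi|^{2\sigma}=c\int(2-2\cos h\cdot\xi)^2|h|^{-d-2\sigma}\d h$ with $c>0$, which gives
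\begin{align*}
\LL_\sigma Y(x)&=c\int\frac{Y(x+2h)-4Y(x+h)+6Y(x)-4Y(x-h)+Y(x-2h)}{|h|^{d+2\sigma}}\,\d h\\
&=2c\,(4^\sigma-4)\int\frac{Y(x+h)}{|h|^{d+2\sigma}}\,\d h\ \ge0.
\end{align*}

We now compute $\LL_\sigma Y(x)$. We have $p(y)=\rho^2-|y-x_0|^2$, with $x_0=x+\frac12\nabla w(x)$ and $\rho^2=w(x)+\frac14|\nabla w(x)|^2$. By \eqref{dyda} with $r=\sigma$, at the point $x$,
\[
\frac1{\sigma+1}\LL_\sigma p_+^{\sigma+1}=\lambda\big(d\,w-\tfrac\sigma2|\nabla w|^2\big).
\]
Since $\nabla_\xi|\xi|^{2\sigma}=2\sigma|\xi|^{2s}\xi$ and $\Delta_\xi|\xi|^{2\sigma}=2\sigma(d+2s)|\xi|^{2s}$, at the same point
\[
\LL_\sigma(pu)=w\LL_\sigma u-2\sigma\nabla w\cdot\nabla\LL_su+2\sigma(d+2s)\LL_su.
\]
This proves \eqref{pointwise}. We multiply it by $u$ and integrate. As $u\nabla w=\nabla u^m/(\sigma+1)$, the first three terms give $\langle u^m,u\rangle_\sigma$ times $\frac\sigma{\sigma+1}-1+\frac{2\sigma}{\sigma+1}=\frac{1+2s}{\sigma+1}$, and \eqref{young} follows.
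\end{proof}

To relax the regularity we use an inequality of \cite{LV95}. For $f\in\GG$, the identity $\int|\nabla f|^4f^{-2}=\int f^{-1}\div(|\nabla f|^2\nabla f)$ gives $\||\nabla f|^2/f\|_{L^2}\le C\|D^2f\|_{L^2}$. Let $g\in C^1([0,+\infty))\cap C^2((0,+\infty))$, with $g(0)=0$ and $rg''(r)$ bounded near $0$. The chain rule then yields
\begin{equation}\label{comp}
\|g(f)\|_{H^2}\le C(g,\|f\|_{L^\infty})\,\|f\|_{H^2}.
\end{equation}
Every $0\le f\in H^2\cap L^1\cap L^\infty$ is the limit in $H^2\cap L^1$ of a uniformly bounded sequence in $\GG$. Hence \eqref{comp} holds for such $f$ as well.

\begin{proposition}\label{prop:entropy}
For every $u\in\PP\cap H^2\cap L^\infty$ and $\ell>0$,
\[
\langle u^m,u\rangle_\sigma\ge\Psi_\ell(u):=\ell^{-b/\sigma}\Big[2(\sigma+1)(d+2s)\FF_s(u)+\lambda b\,\ell^{2-b}\big(\ell^{d/\sigma}\EE(u)-\EE(B)\big)\Big].
\]
\end{proposition}

\begin{proof}
By scaling we may take $\ell=1$. We may also take $u\in\GG$, because along the approximation just described $u^m$ converges weakly in $H^2$, by \eqref{comp}.

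Put $z:=\EE(u)/\EE(B)$. In \eqref{young} we write $4\sigma=2(1+2s)+2$, and we use Proposition \ref{prop:GN}, \eqref{DD} and \eqref{values}. This gives
\[
\frac{\langle u^m,u\rangle_\sigma}{\sigma+1}-2(d+2s)\FF_s(u)\ge\frac{2\lambda M(B)}{1+2s}\Big[z^{\sigma(d+2s)/d}+\sigma z^{2+2\sigma/d}-(\sigma+1)z\Big].
\]
The bracket is convex in $z$. At $z=1$ it vanishes and has derivative $(1+2s)b/d$. So the right-hand side is at least
\[
\frac{2\lambda bM(B)}d(z-1)=\frac{\lambda b}{\sigma+1}\big(\EE(u)-\EE(B)\big).\qedhere
\]
\end{proof}

Each $\Psi_\ell$ is bounded below and narrowly lower semicontinuous on $\PP$. Thus $\Psi:=\sup_{\ell>0}\Psi_\ell$ is lower semicontinuous. Letting $\ell\to\infty$ we see that $\Psi\ge0$.

\begin{lemma}\label{lem:FI}
For $u_0\in\PP$ and $k\ge2$ we have $\tau\Psi(u^k)\le\sigma\big(\EE(u^{k-1})-\EE(u^k)\big)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:step} we may assume $u_0\in\PP_2$. Let $S_t$ be the flow of $\VV=\sigma\EE+\eps\HH$, and let $\beta(r):=r^m+\eps r$.

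For $v_0\in\PP\cap C_c^\infty$, the curve $v(t)=S_tv_0$ is the usual bounded weak solution of $\partial_tv=\Delta\beta(v)$. It satisfies the standard estimates (see \cite{V07})
\[
0\le v\le\|v_0\|_{L^\infty},\qquad\int_0^\infty\!\!\int\beta'(v)|\partial_tv|^2\le\frac12\int|\nabla\beta(v_0)|^2.
\]
Since $\beta'\ge\eps$, we get $\partial_tv\in L^2(0,T;L^2)$ and $\beta(v)\in L^2(0,T;H^2)$. By \eqref{comp} with $g=\beta^{-1}$, also $v\in L^2(0,T;H^2)$. Hence $\FF_s(v)$ is absolutely continuous, with derivative $-\langle\beta(v),v\rangle_\sigma\le-\Psi_\ell(v)$. Therefore
\[
\FF_s(S_tv_0)+\int_0^t\Psi_\ell(S_{t'}v_0)\,\d t'\le\FF_s(v_0).
\]
This inequality extends to $v_0=u^k$ by approximation in $H^s$ and in $W$, using the contraction property and Fatou's lemma.

We compare $u^k$ with $S_tu^k$ in \eqref{scheme}, divide by $t$ and let $t\downarrow0$. By \eqref{EVI} and lower semicontinuity, $\tau\Psi_\ell(u^k)\le\VV(u^{k-1})-\VV(u^k)$. Finally we let $\eps\downarrow0$ and take the supremum over $\ell$.
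\end{proof}

\subsection{Convergence to the explicit solution}

\begin{theorem}\label{th:asym}
Every limit curve $u$ given by Theorem \ref{th:convergence} satisfies the conclusions of Theorem \ref{th:main} iv).
\end{theorem}

\begin{proof}
Put $E(t):=\EE(u(t))$, which is continuous on $(0,+\infty)$. Lemma \ref{lem:FI}, the convergence in $L^1\cap L^2$ and Fatou's lemma give
\begin{equation}\label{Eineq}
\sigma\big(E(t_1)-E(t_2)\big)\ge\int_{t_1}^{t_2}\Psi(u(t))\,\d t\qquad(0<t_1<t_2).
\end{equation}

\emph{The $L^m$ bound.} Define the non-decreasing function $\ell(t)$ by $E=\ell^{-d/\sigma}\EE(B)$. We use $\Psi\ge\Psi_{\ell(t)}$ in \eqref{Eineq}. Proposition \ref{prop:GN} gives $\FF_s(u)\ge\ell^{2-b}\FF_s(B)$, and by \eqref{values} we obtain $\ell'\ge\lambda\ell^{1-b}$ almost everywhere. Hence $\ell\ge\ell_*$, that is, $E(t)\le\EE(\BB(t))$.

\emph{The rate.} Now we use $\Psi\ge\Psi_{\ell_*(t)}$. Since $\ell_*'=\lambda\ell_*^{1-b}$ and $b/\sigma=2+d/\sigma$, we get, in the sense of distributions,
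\[
\frac1m\big(\ell_*^{b/\sigma}E\big)'+2(d+2s)\FF_s(u)\le\frac{\lambda b}{\sigma+1}\ell_*^{2-b}\EE(B)=\Big(\frac1m\EE(B)+M(B)\Big)(\ell_*^2)'.
\]
The last equality follows from \eqref{values}. By the $L^m$ bound, $\ell_*^{b/\sigma}E\le\ell_*^2\EE(B)\to0$ as $t\downarrow0$. Let $u_0\in\PP_2$. Lemma \ref{lem:moment} applies, by \eqref{smoothing} and $\theta<1$. Integrating from $0$ to $t$, we find
\[
\ell_*(t)^2\,\RR\big(D_{1/\ell_*(t)}u(t)\big)\le M(u_0)=W^2(u_0,\delta_0).
\]
With \eqref{PME} this proves \eqref{rate}. In particular $u=\BB$ if $u_0=\delta_0$.

\emph{General data.} Let $t_j\to+\infty$. Choose $n_j\to\infty$ with $\|u_{n_j}(t_j)-u(t_j)\|_{L^1}\le1/j$. The curves $t\mapsto D_{t_j^{-1/b}}u_{n_j}(t_jt)$ are discrete solutions with steps $\tau_{n_j}/t_j\to0$. Their data converge narrowly to $\delta_0$, because $\{u_{0,n}\}$ is tight. By Theorem \ref{th:conv} and the previous step, their values at $t=1$ converge to $\BB(1)$ in $L^1$. Hence $\|u(t_j)-\BB(t_j)\|_{L^1}\to0$.
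\end{proof}

\section{Other self-similar solutions}

\subsection{Self-similar discrete solutions and the case $s>2$}\label{sub:s>2}

\begin{lemma}\label{lem:ss}
Let $V=\frac{\lambda'}2|x|^2+\psi$, where $\lambda'>0$ and $\psi$ is smooth and bounded with its derivatives. Suppose that $U$ minimizes $\FF_s(v)+\int Vv$ on $\PP_2$, and that $\nabla\psi=0$ $U$-almost everywhere. Then the only gradient flow solution with datum $U$ is $D_{(1+\lambda'bt)^{1/b}}U$. If $\psi=0$, the only one with datum $\delta_0$ is $D_{(\lambda'bt)^{1/b}}U$.
\end{lemma}

\begin{proof}
Let $\tau(\lambda'+\|D^2\psi\|_\infty)\le1$. For $U$-almost every $x$ and $y:=(1-\tau\lambda')x$, the convex function $x'\mapsto\frac12|x'-y|^2-\tau V(x')$ is minimal at $x$. Put $\nu:=D_{1-\tau\lambda'}U$. Integrating over couplings we get
\[
\tfrac12W^2(v,\nu)-\tau\int Vv\ge\tfrac12W^2(U,\nu)-\tau\int VU\qquad\forall\,v\in\PP_2.
\]
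Hence $J_\tau\nu=U$. By scaling, for small $\tau$ the scheme starting from $D_{\ell_0}U$ is
\[
u^k=D_{\ell_k}U,\qquad\ell_k-\ell_{k-1}=\tau\lambda'\ell_k^{1-b}.
\]
This holds for $\ell_0=1$, and also for $\ell_0=0$ if $\psi=0$. For $\ell_0=1$ it is the implicit Euler scheme of $\ell'=\lambda'\ell^{1-b}$, which converges. For $\ell_0=0$ we have $\ell_k=\tau^{1/b}a_k$, where $a_k\to\infty$ does not depend on $\tau$ and $a_k^b-a_{k-1}^b\to\lambda'b$. The claim follows in both cases.
\end{proof}

The lemma applies with $\psi=0$ to $U_*:=J_{1/\lambda}\delta_0\in H^\sigma$, the minimizer of $\FF_s+\frac\lambda2M$.

\begin{proposition}\label{prop:s>2}
If $s>2$, then $U_*$ is not a dilation of $B$.
\end{proposition}

\begin{proof}
Comparing $U_*$ with $(1-t)U_*+t\varphi$, $\varphi\in\PP\cap C_c^\infty$, shows that $\LL_sU_*+\frac\lambda2|x|^2$ is bounded below as a distribution. So $\LL_sU_*$ is a Radon measure.

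Suppose that $\LL_sB$ were a measure. By \eqref{dyda} and \eqref{kernel}, it would be the sum of a radial finite measure supported in an annulus and a smooth function with integrable derivatives. Its Fourier transform would then be $O(|\xi|^{-(d-1)/2})$. But this transform is $c|\xi|^{2s-d/2-\sigma}\mathrm J_{d/2+\sigma}(R|\xi|)$, where $\mathrm J$ is the Bessel function. Along a sequence $|\xi|\to\infty$ it has size $|\xi|^{s-2-(d-1)/2}$, a contradiction.
\end{proof}

\subsection{The case $1<s<2$}

Here $k_s>0$, so separated masses repel each other. We use this to construct a profile with a small outer shell.

\begin{proposition}\label{prop:1<s<2}
If $1<s<2$, there is a radial $U\in\PP_2\cap H^\sigma$, not a dilation of $B$, that satisfies the assumptions of Lemma \ref{lem:ss}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:q}, $c_*:=\min_{|x|>R}q$ exists and is positive. Choose $\delta>0$ such that, with $R_i:=R+i\delta$, we have $q\ge c_*+3$ for $R<|x|\le R_5$. Let $0\le\zeta\le1$ be smooth and radial, with $\zeta=0$ for $|x|\le R_2$ and $\zeta=1$ for $|x|\ge R_3$. For $c\in(c_*,c_*+1)$ put $V_c:=V_0-c\zeta$.

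We minimize $\FF_s(v)+\int V_cv$ over all $0\le v\in H^s\cap L^1$, with no mass constraint. Since $\|v\|_{L^2}\le\eps\|v\|_{L^1}+C_\eps\|v\|_{\dot H^s}$, the sublevel sets are bounded in $H^s$ and in $L^1((1+|x|^2)\d x)$, uniformly in $c$. So there is a minimizer $v$, which is unique and hence radial. Since $\Delta V_c$ is bounded, comparison with $G_t*v$ gives $v\in H^\sigma$. In particular $v$ is $C^1$ away from the origin.

Adding to $B$ a small bump near a minimum point of $q$ in $\{|x|>R\}$ lowers the functional. Hence \eqref{obstacle} gives
\[
\FF_s(v-B)+\int(q-c\zeta)v<0.
\]
It follows that $\int\zeta v>0$. Since $q-c\zeta\ge c_*-c$, it also follows that $v\to B$ in $H^s$ as $c\downarrow c_*$.

We claim that $v=0$ on $\{R_2\le|x|\le R_3\}$ when $c$ is close to $c_*$. Otherwise, let $I$ be a maximal open interval of radii which meets $[R_2,R_3]$ and on which $v>0$. For $|x|\in I\cap(R_1,R_4)$ the Euler--Lagrange equation reads $\LL_s(v-B)=c\zeta-q\le-2$. As $v-B$ is small in $H^s$, testing with fixed bumps shows that $I$ contains neither $(R_1,R_2)$ nor $(R_3,R_4)$. Thus $I\subset(R_1,R_4)$.

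Both $v$ and $\nabla v$ vanish at the endpoints of $I$. So $v_1:=v\un_{\{|x|\in I\}}$ is the limit in $H^2$ of non-negative functions compactly supported in $\{|x|\in I\}$. By \eqref{kernel}, for $c$ close to $c_*$,
\[
\langle v-v_1,v_1\rangle_s\ge k_s\int v_1(x)\int_{|y|<R}\frac{v(y)}{|x-y|^{d+2s}}\,\d y\,\d x\ge\int(\LL_sB-1)v_1.
\]
The variations $v\pm tv_1$ are admissible, so
\[
0=\langle v,v_1\rangle_s+\int V_cv_1\ge\int(q-c\zeta-1)v_1>0.
\]
This contradiction proves the claim.

Now $U:=v/\int v$ satisfies the assumptions of Lemma \ref{lem:ss} with $V=V_c/\int v$. It vanishes on an annulus and has mass beyond it, so it is not a dilation of $B$.
\end{proof}

\subsection{The case $s=2$}

Now the operator is local, and the shell will touch the central part. The scheme need not preserve such a profile exactly. We show that the mass crossing the contact sphere vanishes as $\tau\to0$. Radial functions are regarded as functions of $r=|x|$.

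\begin{lemma}\label{lem:U2}
There is a radial, compactly supported $U\in\PP\cap C^{2,1}$ with $U(1)=U'(1)=0$ and $U''(1)>0$, such that $U'''$ has a non-zero jump at $r=1$ and
\begin{equation}\label{stab}
\FF_2(v-U)+\FF_2(U)-\FF_2(v)\le C\Big|\int_{|x|<1}(v-U)\Big|
\end{equation}
for all radial $v\in\PP_2\cap H^2$ with $M(v)=M(U)$.
\end{lemma}

\begin{proof}
On $[1,1+\eps]$ we solve the linear fifth order equation $(\Delta^2g)'=-\lambda r$. We impose $g=g'=0$ at $1$ and $g=g'=g''=0$ at $1+\eps$. With $g(r)=\eps^5f((r-1)/\eps)$, this is a regular perturbation of the uniquely solvable problem $f^{(5)}=-\lambda$ with the same conditions. So it is solvable for small $\eps$, and $f(y)\to\frac\lambda{120}y^2(1-y)^3$ in $C^5([0,1])$. In particular $g\ge0$ and $0<g''(1)=O(\eps^3)$.

We extend $g$ by $0$ for $r>1+\eps$, and by $(1-r^2)^3+\frac18g''(1)(1-r^2)^2$ for $r<1$. Then $g\in C^{2,1}$. The function $\Delta^2g+\frac\lambda2r^2$ equals a constant $c_1$ for $r<1$ and a constant $c_2$ for $1<r<1+\eps$. Let
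\[
V:=\tfrac\lambda2r^2-c_1\un_{\{r<1\}}-c_2\un_{\{r>1\}}.
\]
The jumps of $g'''$ at $1$ and at $1+\eps$ are $48+o(1)$ and $(\lambda/20+o(1))\eps^2$. For $r>1+\eps$ we have $V\ge-\Delta^2g((1+\eps)^-)=(2\lambda/5+o(1))\eps$. Thus, for small $\eps$, $\Delta^2g+V$ is a non-negative measure concentrated on $\{g=0\}$.

We put $U:=g/\int g$. Then $\langle U,v-U\rangle_2\ge-\int V(v-U)/\int g$. Since $v$ and $U$ have the same mass and second moment, \eqref{stab} follows.
\end{proof}

\begin{proposition}\label{prop:s=2}
Let $s=2$ and let $U$ be given by Lemma \ref{lem:U2}. The only gradient flow solution with datum $U$ is $D_{(1+\lambda'bt)^{1/b}}U$, with $\lambda'=(d+4)\FF_2(U)/M(U)$.
\end{proposition}

\begin{proof}
Fix $T>0$ and consider indices $k\le n$ with $n\tau\le T$. Constants may depend on $U$ and $T$, but not on $n$ or $\tau$. The $u^k$ are radial, by uniqueness.

\emph{Step 1: normalization.} Write $u^k=D_{\ell_k}v^k$ with $M(v^k)=M(U)$, and put $w_k:=W(v^k,v^{k-1})$. The bounds on $M(u^k)$ and $\|u^k\|_{L^2}$ give $\ell_k\simeq1$. If $v$ and $v'$ have second moment $M(U)$, expanding the square gives
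\[
W^2(D_\ell v,D_{\ell'}v')=(\ell-\ell')^2M(U)+\ell\ell'W^2(v,v').
\]
The competitor $D_{\ell_k}v^{k-1}$ therefore yields $w_k^2\le C\tau(\FF_2(v^{k-1})-\FF_2(v^k))$. In particular $w_k^2\le C\tau$. The competitor $D_{\ell_{k-1}}v^k$ then yields $|\ell_k-\ell_{k-1}|\le C\tau$, so that $W_k\le C(\tau+w_k)$.

Let $y_k:=|\int_{|x|<1}(v^k-U)|$ and $Y=Y_n:=\max_{k\le n}y_k$. Fix $\kappa>0$ and a small closed interval $I$, centered at $1$, on which $U''\ge2\kappa$. Then
\begin{equation}\label{s2est}
\sum_{k=1}^n\frac{w_k^2}\tau\le CY,\qquad\|v^k-U\|^2_{H^2(I)}\le CY,\qquad\tau\sum_{k=1}^n\|v^k-U\|_{H^3(I)}^2\le C.
\end{equation}
The first bound follows from \eqref{stab}, and the third from \eqref{L2}. For the second, \eqref{stab} controls $D^2(v^k-U)$. By Poincar\'e's inequality this controls $v^k-U$ locally up to an affine function. The latter is controlled by $W(v^k,U)\le\sum w_i\le C\sqrt Y$.

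\emph{Step 2: good indices.} We call $k$ good if $k=0$, or if $w_k\le\tau$ and $|(v^k-U)''|\le\kappa$ on $I$. The other indices are bad. By \eqref{s2est} and $\|f''\|^2_{L^\infty(I)}\le C\|f\|_{H^2(I)}\|f\|_{H^3(I)}$, there are at most $CY/\tau$ bad indices. The Cauchy--Schwarz inequality gives
\begin{equation}\label{bad}
\sum_{k\text{ bad}}w_k\le CY.
\end{equation}

Assume that $Y\le Y_*$, a small constant. For good $k$ we have $\kappa\le(v^k)''\le C$ on $I$. So $v^k$ attains its minimum over $I$ at a point $r_k$ with $|r_k-1|\le C\sqrt Y$.

We claim that $v^k(r_k)=0$. This is clear for $k=0$. For $k\ge1$, minimality and \eqref{L1} give $|N(u^k,\eta)|\le\tau^{-1}W_k\|\eta\|_{L^2(u^k)}$, and $W_k\le C\tau$. If $v^k>0$ on $I$, it follows that $p:=\Delta^2v^k$ belongs to $H^1(I)$ and
\[
\int_I(r-r_k)^2|p'|^2\,\d r\le C\int_Iv^k|p'|^2\,\d r\le C.
\]
By Hardy's inequality, on each side of $r_k$ the function $p$ is bounded in $L^2$ up to an additive constant. Testing with fixed bumps bounds these two constants. Hence $\|\Delta^2v^k\|_{L^2(I)}\le C$. But $\Delta^2U\notin L^2(I)$ and $\|v^k-U\|^2_{H^2(I)}\le CY_*$. By weak compactness this is impossible for small $Y_*$. The claim is proved, and so
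\begin{equation}\label{quad}
v^k(r)\simeq(r-r_k)^2\quad\text{on $I$, for every good $k$.}
\end{equation}

\emph{Step 3: the mass crossing the sphere.} For good $k$ let $\rho_k:=\int_{|x|<r_k}v^k$, and let $X_k$ be the quantile function of $|x|$ under $v^k$. By \eqref{quad}, $|\rho_k-\rho_0|\le CY$, and $X_k'(\rho)\simeq|\rho-\rho_k|^{-2/3}$ on a fixed neighborhood of $\rho_0$.

Let $j,k$ be good and $\delta:=|\rho_j-\rho_k|$. On an interval of length $c\delta$ around $\rho_k$ we have $(X_k-X_j)'\ge c\delta^{-2/3}$. Therefore
\[
W^2(v^j,v^k)\ge\int_0^1|X_k-X_j|^2\,\d\rho\ge c\,\delta^{5/3}.
\]
For consecutive good indices $j<k$ this gives $|\rho_k-\rho_j|\le C(\tau+\sum_{j<i<k}w_i)^{6/5}$. Summing and using \eqref{bad}, we obtain for every good $k$
\[
y_k\le|\rho_k-\rho_0|+C|r_k-1|^3\le C(Y^{6/5}+\tau^{1/5}).
\]

For any two indices and $h>0$, an optimal plan shows that
\begin{equation}\label{cross}
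|y_k-y_j|\le\int_{||x|-1|\le h}v^j+h^{-2}W^2(v^j,v^k).
\end{equation}
Let $k$ be bad, and let $j$ be the last good index before it. Then \eqref{cross} with $h=Y^{2/5}$, \eqref{bad} and \eqref{quad} give $|y_k-y_j|\le CY^{6/5}$. Hence $Y\le C(Y^{6/5}+\tau^{1/5})$. After reducing $Y_*$, we have proved that
\[
Y_n\le Y_*\quad\Longrightarrow\quad Y_n\le C\tau^{1/5}.
\]

\emph{Step 4: conclusion.} The $v^k$ are uniformly bounded on $I$, because $\FF_2(v^k)\le\FF_2(U)$. So \eqref{cross} with $h=\tau^{1/3}$ gives $Y_n\le Y_{n-1}+C\tau^{1/3}$. Since $Y_0=0$, for small $\tau$ induction yields $Y_n\le C\tau^{1/5}$ whenever $n\tau\le T$. Thus $W(v^k,U)\to0$ uniformly, and every limit curve has the form $D_{\ell(t)}U$. Lemma \ref{lem:moment} gives $\ell^{b-1}\ell'=\lambda'$, with $\ell(0)=1$.
\end{proof}

\subsection{Proof of the main results}

In Theorem \ref{th:main}, point i) is Proposition \ref{prop:step}. Points ii) and iii) follow from Theorem \ref{th:conv}. For the global regularity when $u_0\in\PP_2$, we apply \eqref{L2} to the scheme restarted from $u_\tau(t_0)$, $t_0>0$. Its energy and second moment are bounded by Proposition \ref{prop:smooth}, and $\HH(v)\le\|v\|^2_{L^2}$. Point iv) is Theorem \ref{th:asym}.

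In Theorem \ref{th:opt}, point i) is Lemma \ref{lem:ss} applied to $U_*$. The profile in ii) is provided by Lemma \ref{lem:ss} with Propositions \ref{prop:s>2} and \ref{prop:1<s<2} when $s\ne2$, and by Proposition \ref{prop:s=2} when $s=2$. The limit of $\|u(t)-\BB(t)\|_{L^1}$ is $\|D_{(\lambda'/\lambda)^{1/b}}U-B\|_{L^1}>0$. Finally, $D_{(\lambda'bt)^{1/b}}U$ solves the equation for $t>1/(\lambda'b)$, being a time translate of $u$. By scale invariance it solves it for all $t>0$. \qed

\makeatletter
\@ifundefined{r@th:conv}{}{\immediate\write\@auxout{\string\newlabel{th:convergence}{{3.4}{1}}}}
\makeatother

\end{document}
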